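\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Pinching-essential embeddings]{Pinching-essential embeddings of
Eschenburg spaces into Bazaikin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper we prove that every positively curved Bazaikin space contains a
totally geodesic Eschenburg space with the same minimum and the same maximum of
the sectional curvature. Taimanov \cite{T} found such an embedding for the normal
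homogeneous Berger space, called embeddings which preserve the pinching constant
\emph{pinching-essential}, and asked whether they exist for the inhomogeneous
spaces. Our answer holds for a two-parameter range of metrics, which includes the
usual ones in which $U(4)$ is scaled by a factor between $1/2$ and $1$
(Theorem~2). In a larger range, which includes all factors in $(0,1]$, we prove
that the minimum is always attained on one explicit Eschenburg subspace, and we
compute the maximum and show that it is also attained on an Eschenburg subspace
(Theorem~1). For Taimanov's series $W^7_p\subset M^{13}_p$ one subspace serves for
both extremes in the whole range. For general Bazaikin spaces some lower bound on
the factor is necessary (Theorem~3).

We identify $\C^4$ with $\HH^2$ by
$(z_1,\dots,z_4)\mapsto(z_1+jz_3,\,z_2+jz_4)$, with scalars acting on the right.
Quaternionic $2\times2$ matrices thus become complex $4\times 4$ matrices, and
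$Sp(2)\subset SU(4)$. A matrix $C$ with complex entries becomes $\diag(C,\bar C)$.
Traces and spectra refer to the complex matrices, and $\la x,y\ra$ is the real
inner product. Let $\cH_0\cong\R^5$ be the space of traceless quaternionic
Hermitian matrices, with the inner product given by $uu'+u'u=2\la u,u'\ra$. Then
$\mathfrak u(4)=\mathfrak{sp}(2)\oplus i\R\oplus i\cH_0$. We write
$\sigma_1,\sigma_2,\sigma_3\in\cH_0$ for the Pauli matrices,
$Q(Z,Z')=-\frac12\tr ZZ'$ for the biinvariant metric on $\mathfrak u(5)$, and put
\[
H=Sp(2)\times U(1),\qquad P=U(5)/H=SU(5)/Sp(2).
\]

We begin with what is known.

1) The homogeneous case.

1.1) The normal homogeneous Berger space $B^{13}$ has pinching
$\frac{16}{29\cdot37}$ (Heintze \cite{H}), and so does a certain metric on the
Aloff--Wallach space $SU(3)/T_{1,1}$ (Huang \cite{Hu}). Taimanov
\cite[Theorem~1]{T} explained this by a pinching-essential totally geodesic
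embedding.

1.2) P\"uttmann \cite{P} computed the pinching of all homogeneous metrics on
$B^{13}$ by reducing the problem to two totally geodesic submanifolds, one of
which is Taimanov's. The best value is $1/37$.

2) The inhomogeneous case.

2.1) Bazaikin spaces (\cite{Ba}; we use the form given in \cite{FZ}). Let
$q_1\le\dots\le q_5$ be odd integers with $\gcd(q_i+q_j,q_k+q_l)=2$ for all
distinct $i,j,k,l$. The circle $\diag(z^{q_1},\dots,z^{q_5})$ acts on $P$ from the
left, freely modulo $\pm1$, and the quotient is the Bazaikin space $B_q$. Up to
the sign of $q$, the usual metrics are positively curved exactly when
\[
q_1+q_2>0,
\]
and we assume this throughout. The Berger space has $q=(1,1,1,1,1)$.

2.2) Dearricott and Eschenburg \cite{DE} showed that $B_q$ contains ten totally
geodesic Eschenburg spaces \cite{E}, and that it is positively curved if and only
if all ten are. Kerin \cite{K} studied which Eschenburg spaces arise in this way.
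The curvature of the Eschenburg spaces themselves was studied by Dickinson
\cite{Di}. I know of no earlier comparison of the pinching constants in the
inhomogeneous case.

2.3) The spaces $M^{13}_p$ of \cite[Theorem~2]{T} are the $B_q$ with
$q=(1,1,1,1,4p-3)$ (see \cite[\S1]{FZ} for the change of parameters). They contain
totally geodesic subspaces $W^7_p$. For $p\ge2$ the comparison of their pinching
constants was left open in \cite{T}.

\medskip
We now describe the metrics. Let $\fm$ be the $Q$-orthogonal complement of the Lie
algebra of $H$. Let $\Phi:\fm\to\fm$ be multiplication by $2s$ on
$i\R\subset\mathfrak u(4)$, by $2t$ on $i\cH_0$, and by $1$ on the off-diagonal
part. We give $P$ the invariant metric $Q(\Phi\,\cdot,\cdot)$ and $B_q$ the
quotient metric. We write $X=(U,x)\in\fm$ when
\[
\Phi X=i\hat X,\qquad
\hat X=\begin{pmatrix}U&x\\ x^*&0\end{pmatrix},\qquad
U=f+u,\quad f\in\R,\ u\in\cH_0,\ x\in\HH^2 .
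\]
Then $|X|^2=f^2/s+|u|^2/t+|x|^2$. We call the metric \emph{admissible} if
\[
0<t<1,\qquad 3t\le s\le 4-t .
\]
All metrics below are admissible.

The usual metrics are obtained by scaling $Q$ by a factor $2t\in(0,1]$ along
$S(U(4)\times U(1))\subset SU(5)$, as in \cite{DE,FZ,K}, or along
$U(4)\times U(1)\subset U(5)$ in Bazaikin's presentation, which is used in
\cite{T}. The tangent vector given by $i\diag(1,1,1,1,-4)$ has squared length $4s$
in our metric, and $20t$ and $16t$ in these two. So they are the admissible
metrics with $t\le\frac12$ and $s=5t$ or $s=4t$. Theorem~1 of \cite{T} is the case
$q=(1,1,1,1,1)$, $t=\frac12$.

We translate tangent vectors at $gH$ to $\fm$ by $g^{-1}$, and attach to $g$ the
Hermitian matrix
\[
A=g^{-1}\diag(q_1,\dots,q_5)\,g=\begin{pmatrix}A'&w\\ w^*&a\end{pmatrix},
\qquad A'=a_0+a_1+A'',
\]
where $a_0\in\R$, $a_1\in\cH_0$ and $iA''\in\mathfrak{sp}(2)$. Every Hermitian
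matrix with spectrum $q$ occurs. Changing the representative $g$ conjugates $A$
and the tangent vectors by the same element of $H$. The Killing field $\xi$ of the
circle satisfies
\begin{equation}\label{xi}
\begin{gathered}
\la\xi,X\ra=\tfrac12\tr(A\hat X)=2a_0f+2\la a_1,u\ra+\la w,x\ra,\\
|\xi|^2=4sa_0^2+4t|a_1|^2+|w|^2 .
\end{gathered}
\end{equation}
Tangent planes of $B_q$ are identified with \emph{horizontal} planes, that is,
planes in $\xi^\perp$. We call $X$ \emph{real} or \emph{complex} if all
quaternionic entries of $U$ and $x$ are real or complex.

Split $\C^5=\C^3\oplus\C^2$ with $\C^3=\operatorname{span}(e_1,e_2,e_5)$. The orbit
of $U(3)\times U(2)$ through the base point of $P$ is a component of the fixed
point set of the circle $\diag(z,z,\bar z,\bar z,z)\subset H$. It is a totally
geodesic copy of $SU(3)$. For a triple $I\subset\{1,\dots,5\}$ we move it by a
permutation matrix which takes $\{e_1,e_2,e_5\}$ to $\{e_i\}_{i\in I}$, and divide
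by the circle $\diag(z^{q_i})$. This gives the ten subspaces of \cite{DE} in the
following form.

\begin{proposition}
For each triple $I$ there is a totally geodesic Eschenburg space $E_I\subset B_q$.
Its points are given by the matrices $A=A_3\oplus A_2$ for which $A_3$ has the
spectrum $(q_i)_{i\in I}$. Its tangent vectors at such a point are the complex
horizontal vectors.
\end{proposition}

The involution used in \cite{T} is conjugation by a matrix which is
$Sp(2)$-conjugate to $\diag(i,i,-i,-i,i)$. Hence $W^7_p\subset M^{13}_p$ is
congruent to $E_I$ for every $I$ containing $5$, and in particular to $E_{135}$.

For $X=(U,x)$ and $Y=(V,y)$ with $U=f+u$ and $V=f'+u'$ put
\begin{gather*}
h=|x\wedge y|,\qquad v=\frac{|u\wedge u'|}{t},\qquad
m=\frac{|u\otimes y-u'\otimes x|}{\sqrt t},\\
m_0=\frac{|fy-f'x|}{\sqrt s},\qquad v_0=\frac{|fu'-f'u|}{\sqrt{st}},\qquad
d=Uy-Vx,\\
\omega=\la xi,y\ra,\qquad \mu^2=\la xj,y\ra^2+\la xk,y\ra^2,\qquad
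\chi=\frac{\la[u,u']x,y\ra}{2t}.
\end{gather*}
Then $|X\wedge Y|^2=h^2+v^2+m^2+m_0^2+v_0^2$, and
\begin{equation}\label{elem}
\omega^2+\mu^2\le h^2,\qquad |\chi|\le hv\le\tfrac12m^2,\qquad
|uy-u'x|^2=t(m^2-2\chi).
\end{equation}
Here we use that $[u,u']$ is $2tv$ times a skew orthogonal operator. The bound
$2hv\le m^2$ is seen in a basis of the plane with $x\perp y$ and $u\perp u'$. Let
$R(X,Y)$ be the sectional curvature of $P$ multiplied by $|X\wedge Y|^2$, and put
$\kappa=1-\frac34t$.

\begin{proposition}
We have
\begin{equation}\label{R}
R(X,Y)=\kappa h^2+\tfrac34t\mu^2+(3-\tfrac34s)\omega^2-(3-2t)\chi
+\frac{v^2}{t}+\tfrac14|d|^2 .
\end{equation}
The curvature of $B_q$ on an orthonormal horizontal pair is
$K=R(X,Y)+\frac34\beta^2/|\xi|^2$, where
\begin{equation}\label{beta}
\begin{gathered}
\beta=-\la iGx,y\ra+\frac1{2t}\tr\bigl(iA'[u,u']\bigr)-\la iw,d\ra,\\
G=2(a-A')+2ta_1+2sa_0 .
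\end{gathered}
\end{equation}
In particular $\beta=0$ if $A$, $X$ and $Y$ are real. The curvature of $B_q$ is
positive.
\end{proposition}

\begin{proof}
We use P\"uttmann's formula \cite{P}. With
$B(X,Y)=\frac12([X,\Phi Y]-[\Phi X,Y])$ it reads
\begin{multline*}
R(X,Y)=\tfrac12Q([\Phi X,Y]+[X,\Phi Y],[X,Y])-\tfrac34|[X,Y]_\fm|^2\\
+Q(B(X,Y),\Phi^{-1}B(X,Y))-Q(B(X,X),\Phi^{-1}B(Y,Y)).
\end{multline*}
Write $X=X'+X''$ with $X'\in\mathfrak u(4)$ and $X''$ off-diagonal, and likewise
$Y$. Put $b=[X'',Y'']$ and $c=[X',Y']=-[u,u']/4t^2\in\mathfrak{sp}(2)$. Put
$D_0=[X',Y'']+[X'',Y']$ and $D=[\Phi X',Y'']+[X'',\Phi Y']$; the off-diagonal
column of $D$ is $-d$. The first term of the formula is
$Q(2tc+b,c+b)+\frac12Q(D_0+D,D_0)$. The second is
$-\frac34(|b_\fm|^2+|D_0|^2)$. By the Jacobi identity the last two add up to
$\frac14|D_0-D|^2-(1-2t)^2Q(c,b)$. So
\[
R=Q(b,b)-\tfrac34|b_\fm|^2+\tfrac14|d|^2+2t(3-2t)Q(c,b)+2tQ(c,c).
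\]
Now $Q(b,b)=h^2+3\omega^2$, and $Q(Z,b)=\la Zx,y\ra$ for $Z\in\mathfrak u(4)$. For
$x\ne0$ the space $\cH_0x$ is the orthogonal complement of $xi,xj,xk$. This gives
$|b_\fm|^2=s\omega^2+t(h^2-\mu^2)$. Since $Q(c,c)=v^2/2t^2$, we obtain \eqref{R}.

O'Neill's formula gives $K$ with $\beta=d\xi^\flat(X,Y)$. The pull-back of
$\xi^\flat$ to $U(5)$ is $Z\mapsto Q(iA,\Phi Z_\fm)$ on left-invariant fields.
Therefore
\[
\beta=Q(iA,[X,\Phi Y]+[\Phi X,Y]-\Phi[X,Y]_\fm)=Q(iA,\,2b-\Phi b_\fm+4tc+D),
\]
which is \eqref{beta}.

The quadratic form $S(h,v)=\kappa h^2-(3-2t)hv+v^2/t$ has determinant
$\det S=(1-t)^3/t$, so it is positive definite. Since $3-\frac34s\ge\frac34t$, we
have
\begin{equation}\label{bounds}
S(h,v)\le R-\tfrac14|d|^2\le\bigl(4-\tfrac34(s+t)\bigr)h^2+(3-2t)hv+\frac{v^2}{t}.
\end{equation}
If $R=0$, then $h=v=0$ and $d=0$, and we may take $y=0$. If $x\ne0$, then $V$ is
singular. If $x=0$, the plane contains $(1,0)$. In both cases the plane contains a
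vector $Z$ for which $\hat Z$ is an orthogonal projection of rank $2$ or $4$. Then
$\tr(A\hat Z)>0$ because $q_1+q_2>0$, so the plane is not horizontal.
\end{proof}

For $r=(r_1,\dots,r_4)$ put
\[
\Sigma=r_1+r_2+r_3+r_4,\qquad N=r_3+r_4-r_1-r_2,\qquad \delta=r_1-r_2-r_3+r_4 .
\]
Let $r^j$ be the increasing quadruple obtained from $q$ by deleting $q_j$. A
subscript $j$ on a function of $r$ denotes its value at $r^j$. Put
$\Delta=q_5-q_1$ and
\[
K_0=4-\tfrac34(s+t)+\frac{3(4\Delta+t\delta_5+s\Sigma_5)^2}{4(t\delta_5^2+s\Sigma_5^2)},
\qquad
K_j=\frac1t+\frac{3N_j^2}{t\delta_j^2+s\Sigma_j^2}\quad(1\le j\le5).
\]

\begin{theorem}
Let $B_q$ carry any admissible metric.

{\rm a)} The minimum of its sectional curvature is attained on a plane tangent to
$E_{135}$.

{\rm b)} The maximum of its sectional curvature is $K^*=\max(K_0,K_1,\dots,K_5)$.
The value $K_0$ is attained on $E_{135}$. For $j\ge1$ the value $K_j$ is attained
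on $E_I$, where $I$ consists of $j$ and of the second and fourth of the remaining
indices.
\end{theorem}

\noindent\emph{Proof of Theorem} 1a. We shall minimize the curvature of $P$ over
horizontal planes, show that a real plane is optimal, and then move this plane to
a point of $E_{135}$ where the O'Neill term vanishes. We need three lemmas.

\begin{lemma}
Let $C$ be a symmetric matrix of size $\ell\in\{1,2\}$, let $b_1,b_2\in\R^\ell$ and
$c,p_1,p_2\in\R$, and put
\[
M(\theta)=\begin{pmatrix}C&x_2b_1&x_1b_2\\ x_2b_1^T&p_1+cx_1^2&cx_1x_2\\
x_1b_2^T&cx_1x_2&p_2+cx_2^2\end{pmatrix},
\]
where $x_1^2=\theta|x|^2$, $x_2^2=(1-\theta)|x|^2$ and $|x|$ is fixed. Then
$\det M(\theta)=\theta\det M(1)+(1-\theta)\det M(0)+x_1^2x_2^2\,\Theta$, where
\[
\Theta=c\,(b_1+b_2)^T(\adj C)(b_1+b_2)+\det(b_1,b_2)^2
\]
and the last term is omitted for $\ell=1$.
\end{lemma}

\begin{proof}
We may assume that $C$ is invertible. With $\alpha_{ij}=b_i^TC^{-1}b_j$,
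\[
\frac{\det M}{\det C}=(p_1+cx_1^2-\alpha_{11}x_2^2)(p_2+cx_2^2-\alpha_{22}x_1^2)
-x_1^2x_2^2(c-\alpha_{12})^2 .
\]
This is a polynomial of degree at most two in $\theta$. Its coefficient of
$\theta^2$ is
$-|x|^4\bigl(c(\alpha_{11}+2\alpha_{12}+\alpha_{22})+\det(\alpha_{ij})\bigr)$.
\end{proof}

For $e\in\{i,j,k\}$ let $\fm_e$ be the three-dimensional space of vectors whose
quaternionic entries are all real multiples of $e$. Then $\fm$ is the orthogonal
sum of $\fm_i,\fm_j,\fm_k$ and the five-dimensional space $\fm_\R$ of real
vectors.

\begin{lemma}
Let $X\in\fm_\R$ and $0\ne Y\in\fm_e$. There is a three-dimensional subspace of
$\fm_\R$ whose nonzero vectors $Y'$ satisfy $R(X,Y')/|Y'|^2\le R(X,Y)/|Y|^2$.
\end{lemma}

\begin{proof}
Conjugating by $O(2)\subset Sp(2)$, we may assume that
$U=\diag(\lambda_1,\lambda_2)$ with $\lambda_{1,2}=f\pm\rho$, and that
$x_1,x_2\ge0$. Let $Y$ have
$V=\nu\left(\begin{smallmatrix}0&e\\-e&0\end{smallmatrix}\right)$ and
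$y=(y_1e,y_2e)$. By \eqref{R}, $R(X,Y)\ge F'$, where
\begin{multline*}
F'=\kappa|x|^2|y|^2+\tfrac34t(x_1y_1+x_2y_2)^2
-\frac{3-2t}{t}\rho\nu(x_2y_1+x_1y_2)+\frac{\rho^2\nu^2}{t^3}\\
+\tfrac14(\lambda_1y_1-\nu x_2)^2+\tfrac14(\lambda_2y_2+\nu x_1)^2 .
\end{multline*}
For a real vector $Y'$ with
$V=\left(\begin{smallmatrix}\eta_1&\nu\\ \nu&\eta_2\end{smallmatrix}\right)$ we
have $R(X,Y')=F$, where
\begin{gather*}
F=S\bigl(x_2y_1-x_1y_2,\ \rho\nu/t\bigr)+\tfrac14(d_1^2+d_2^2),\\
d_1=\lambda_1y_1-\nu x_2-\eta_1x_1,\qquad d_2=\lambda_2y_2-\nu x_1-\eta_2x_2 .
\end{gather*}
Orthonormal coordinates are $\nu/\sqrt t,\,y_1,\,y_2$ in the first case. In the
second case they are these together with $(\eta_1-\eta_2)/2\sqrt t$ and
$(\eta_1+\eta_2)/2\sqrt s$.

Let $\Lambda_0$ be the least eigenvalue of $F'$. We must show that $F$ has three
eigenvalues $\le\Lambda_0$. For fixed $U$ and $x$ neither $F$ nor $F'$ depends on
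$s$, and $|Y'|$ does not increase with $s$. So we may take $s=4-t$. By continuity
we may also assume $\rho x_1x_2\ne0$. We keep $U$ and $|x|$ fixed and vary
$\theta=x_1^2/|x|^2$.

The matrix of $F'-\Lambda$ has the form of Lemma~1 with $\ell=1$, $c=\frac34t$ and
\[
b_1=-\sqrt t\Bigl(\frac{\lambda_1}4+\frac{3-2t}{2t}\rho\Bigr),\qquad
b_2=\sqrt t\Bigl(\frac{\lambda_2}4-\frac{3-2t}{2t}\rho\Bigr).
\]
Call its determinant $\psi(\Lambda)$. For this matrix
$\Theta=\frac{27}{16}(2-t)^2\rho^2$.

Next, $F=L^T\tilde SL$, where $\tilde S=\diag(S,1,1)$ and $L:\R^5\to\R^4$ has the
components $x_2y_1-x_1y_2$, $\rho\nu/t$, $d_1/2$, $d_2/2$. So the eigenvalues of
$F$ are $0$ and the four roots of
\[
\varphi(\Lambda)=\det S\cdot\det(LL^T-\Lambda\tilde S^{-1}).
\]
The matrix $LL^T-\Lambda\tilde S^{-1}$ has the form of Lemma~1 with $\ell=2$,
$c=s/4$ and
\begin{gather*}
C=\diag(|x|^2,\rho^2/t)-\Lambda S^{-1},\qquad
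p_i=\tfrac14(\lambda_i^2+t|x|^2)-\Lambda,\\
b_1=\tfrac12(\lambda_1,-\rho)^T,\qquad b_2=\tfrac12(-\lambda_2,-\rho)^T .
\end{gather*}
For this matrix
\[
\Theta=\rho^2\Bigl(\frac s4\Bigl(|x|^2+\frac{\rho^2}t
-\frac{\Lambda}{\det S}\Bigl(4+\frac1t-\frac{11}4t\Bigr)\Bigr)+\frac{f^2}4\Bigr).
\]

At $\theta=1$ both forms split off a part in the variables $(\nu,y_2)$, and these
parts agree after $y_2\mapsto-y_2$. The rest of $F'$ has the eigenvalue
$\frac14\lambda_1^2+|x|^2$. The rest of $F$ is
$\frac14(\lambda_1y_1-\eta_1x_1)^2$. It has the eigenvalues $0$, $0$ and
$\frac14\lambda_1^2+|x|^2$, because $s+t=4$. Thus $\varphi=-\Lambda\psi$ at
$\theta=1$, and in the same way at $\theta=0$. Lemma~1 and the identity
\[
\Bigl(1-\frac t4\Bigr)\Bigl(4+\frac1t-\frac{11}4t\Bigr)-\frac{27}{16}(2-t)^2
=\frac{(1-t)^3}{t}
\]
now give
\[
\varphi(\Lambda)+\Lambda\psi(\Lambda)=\det S\cdot\rho^2x_1^2x_2^2
\Bigl(\Bigl(1-\frac t4\Bigr)\Bigl(|x|^2+\frac{\rho^2}t\Bigr)+\frac{f^2}4-\Lambda\Bigr).
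\]
Taking the trace of $F'$ over the variables $y_1,y_2$, we get
$\Lambda_0\le(1-\frac38t)|x|^2+\frac14(f^2+\rho^2)$. So the last factor is
positive at $\Lambda=\Lambda_0$, and $\varphi(\Lambda_0)>0$ for $0<\theta<1$.

It follows that the number of roots of $\varphi$ below $\Lambda_0$ is even and
does not depend on $\theta\in(0,1)$. At $\theta=1$ we have $\varphi(0)=0$. On the
other hand $\Lambda_0>0$ there: since $S$ is positive definite and $x\neq0$, the
equality $F'=0$ forces $y=0$ and then $\nu=0$. So this number is at least two.
With the additional eigenvalue $0$ this proves the lemma.
\end{proof}

Let $\cO=\cO_3\times\cO_2$ be the set of real symmetric matrices $A_3\oplus A_2$
with the spectra $(q_1,q_3,q_5)$ and $(q_2,q_4)$. These matrices give points of
$E_{135}$.

\begin{lemma}
Let $\Pi\subset\fm_\R$ be a plane. Suppose that for each $Z\in\Pi$ there is a
Hermitian matrix $A$ with spectrum $q$ and $\tr(A\hat Z)\ge0$. Then $\Pi$ is
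horizontal for some $A\in\cO$.
\end{lemma}

\begin{proof}
For a real vector $Z$ the matrix $\hat Z$ is the direct sum of a real $3\times3$
matrix and of its upper left $2\times2$ block. The eigenvalues of the two summands
interlace. The maximum of $\tr(A\hat Z)$ over all Hermitian $A$ with spectrum $q$
is obtained by pairing the eigenvalues of $A$ and $\hat Z$ in increasing order. It
is therefore attained in $\cO$.

Let $X,Y$ span $\Pi$, and suppose that the map
$\Psi(A)=(\tr A\hat X,\tr A\hat Y)$ has no zero on $\cO$. The winding number of
$\Psi$ around $0$ defines a homomorphism $H_1(\cO;\mathbb Z)\to\mathbb Z$.

This homomorphism is not zero. Indeed, multiple eigenvalues of real symmetric
matrices occur in codimension two. So there are real vectors $\tilde X,\tilde Y$,
as close to $X,Y$ as we wish, such that both summands of
$Z_\phi=\cos\phi\,\tilde X+\sin\phi\,\tilde Y$ have simple spectra for all $\phi$.
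The maximizers $A_\phi\in\cO$ of $\tr(A\hat Z_\phi)$ form a continuous loop. For a
close approximation the hypothesis gives
$\la\Psi(A_\phi),(\cos\phi,\sin\phi)\ra>-\min_\cO|\Psi|$. So $\Psi(A_\phi)$ is
never opposite to $(\cos\phi,\sin\phi)$, and the winding number is $1$.

The group $\pi_1(\cO_3)$ is finite. If $q_2=q_4$, this is already a contradiction.
Otherwise $\cO_2$ is a circle, and it generates $H_1(\cO;\mathbb Z)$ modulo
torsion. By the converse of the interlacing theorem there is $A_3\in\cO_3$ with
the upper left block $\diag(q_4,q_2)$. Take $A_2=\diag(q_2,q_4)$, and conjugate
$A_3\oplus A_2$ by the simultaneous rotation of the planes $(e_1,e_2)$ and
$(e_3,e_4)$ through $\phi\in[0,2\pi]$. This loop runs twice around $\cO_2$, so its
winding number is even and nonzero. But the sum of the two $2\times2$ blocks stays
equal to $q_2+q_4$, and $w$ makes one turn. Along this loop $\Psi$ is thus an
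affine function of $(\cos\phi,\sin\phi)$, and its winding number is $0$ or $\pm1$.
This is a contradiction.
\end{proof}

Let $\lambda$ be the minimum of the curvature of $P$ over all horizontal planes at
all points, and let it be attained on a plane $\Pi$. By Proposition~2 the
curvature of $B_q$ is at least $\lambda$.

Let $\mathcal R$ be the curvature tensor of $P$. The skew operator
$\mathcal R(X,Y)$ is the same for all oriented orthonormal bases of $\Pi$. So we
can choose such a basis with $\la\mathcal R(X,Y)X,\xi\ra=0$. Since $\Pi$ is a
critical plane in $\xi^\perp$, it follows that $\mathcal R(Y,X)X=\lambda Y$.

Conjugating by $Sp(2)$, we make $U$ diagonal. Conjugating further by
$Sp(1)\times Sp(1)$, we make $X$ real. By \eqref{R}, conjugation of all
quaternionic entries by $i$, $j$ or $k$ preserves the metric on $\fm$ and the
curvature of $P$, and it fixes $X$. So the Jacobi operator
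$\mathcal R(\cdot,X)X$ preserves $\fm_\R,\fm_i,\fm_j,\fm_k$.

If $Y$ is not real, then $\lambda$ is an eigenvalue of this operator on some
$\fm_e$. The subspace given by Lemma~2 then contains a unit vector $Y'$ orthogonal
to $X$ and $\xi$, and $R(X,Y')\le\lambda$. In either case we have found a real
plane which is horizontal at some point and has curvature at most $\lambda$ in
$P$. By Lemma~3 it is horizontal for some $A\in\cO$. There it is tangent to
$E_{135}$ and $\beta=0$. So its curvature in $B_q$ is $\lambda$. This proves
Theorem~1a.

\medskip
\noindent\emph{Proof of Theorem} 1b. Take $A=\diag(q_1,q_3,q_4,q_2,q_5)$,
$X=(0,e_1)$ and $Y=(0,e_1i)$. Proposition~2 gives $K=K_0$. Next take $r=r^j$,
$A=\diag(r_4,r_2,r_1,r_3,q_j)$, $X=(\sqrt t\,\sigma_1,0)$ and
$Y=(\sqrt t\,\sigma_2,0)$. Then $a_1=\frac14\delta_j\sigma_3$ and $|\beta|=N_j$,
and $K=K_j$. These planes are horizontal and are tangent to the stated subspaces.

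It remains to prove that $R+\frac34\beta^2/|\xi|^2\le K^*$ for all orthonormal
pairs. This inequality makes sense for real $q_i$, so by continuity we may assume
$\Delta>0$.

Let $r_1\le\dots\le r_4$ be the eigenvalues of $A'$. By interlacing, $r$ lies in
the box $\prod[q_i,q_{i+1}]$. On this box
\[
|\delta|\le N<\Sigma,\qquad |\delta|\le\Delta,\qquad N\le2\Delta,\qquad
\Sigma\ge\Sigma_5 .
\]
We have $4a_0=\Sigma$ and $a=\sum q_i-\Sigma\in[q_1,q_5]$. Comparing the traces of
squares, we get
\[
|w|^2=\Omega(r):=\tfrac12\Bigl(\sum q_i^2-\sum r_i^2-a^2\Bigr).
\]
Since $\Omega_j=0$ and $\partial\Omega/\partial r_i=a-r_i$, on the box we have
\begin{equation}\label{Omega}
\Omega(r)\le\Delta\sum_i|r_i-r_i^j|\qquad(1\le j\le5).
\end{equation}

The trace of $A'$ against a traceless Hermitian involution is at most $N$. This
gives $4|a_1|\le N$ and
\begin{equation}\label{betabound}
|\beta|\le\|G\|\,h+Nv+|w|\,|d| .
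\end{equation}
The spectrum of $A''$ is symmetric about $0$, and adding $a_1$ moves each
eigenvalue by at most $|a_1|$. Hence $|\delta|\le4|a_1|$, and
\[
|\xi|^2\ge\Xi+\Omega,\qquad\text{where }\ \Xi=\tfrac14(t\delta^2+s\Sigma^2).
\]

Put $\tau=\Delta/\Sigma_5$ and $\varepsilon=\delta_5/\Sigma_5$, so that
$|\varepsilon|\le\min(1,\tau)$. Put
\[
\zeta=\frac{2\sqrt3\,\tau}{\sqrt{s+t\varepsilon^2}},\qquad
\gamma=\frac{\sqrt3\,(s+t\varepsilon)}{2\sqrt{s+t\varepsilon^2}},\qquad
Z=\max_j\frac{3N_j^2}{4\,\Xi_j}.
\]
Then $\zeta^2=3\Delta^2/\Xi_5$, $K_0=4-\frac34(s+t)+(\zeta+\gamma)^2$ and
$K^*=\max(K_0,\frac1t+Z)$. We claim that
\begin{equation}\label{K0}
\gamma(\zeta+\gamma)\ge\tfrac34s,\qquad\text{and hence}\qquad
K_0\ge4-\tfrac34t+\zeta^2+\zeta\gamma .
\end{equation}
The first inequality says that
$(s+t\varepsilon)(s+t\varepsilon+4\tau)\ge s(s+t\varepsilon^2)$. For
$\varepsilon\ge0$ this is clear. For $\varepsilon<0$ we use
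$\tau\ge|\varepsilon|$, $|\varepsilon|\le1$ and $s\ge3t$. The difference of the
two sides is then at least
$|\varepsilon|\bigl(s(4-3t)-t(4-t)\bigr)\ge8|\varepsilon|t(1-t)$.

\begin{lemma}
Put $c_1=1+\frac{s}{3\tau}$ and $c_2=1-\frac{s+t}4+\frac3{4Z}$. Then
$0<Z\le\min(\zeta^2,3/s)$, and at every point
\begin{gather*}
\tfrac34\|G\|^2\le(\zeta+\gamma)^2\bigl(|\xi|^2-c_1|w|^2\bigr),\qquad
\tfrac34N^2\le\zeta^2\bigl(|\xi|^2-c_1|w|^2\bigr),\\
\tfrac34N^2\le Z\bigl(|\xi|^2-c_2|w|^2\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
On the box $\partial\Xi/\partial r_i\ge\frac12(s-t)\Sigma\ge\frac13s\Sigma_5$. With
\eqref{Omega} this gives $\Xi\ge\Xi_5+\frac{s}{3\tau}\Omega$, so
$|\xi|^2-c_1|w|^2\ge\Xi_5$. The second inequality follows from $N\le2\Delta$. The
bounds on $Z$ follow from $N_3\ge\Delta$, $\Xi_j\ge\Xi_5$, $N_j\le 2\Delta$ and
$N_j<\Sigma_j$.

For a unit vector $x$ put $\alpha=\la A'x,x\ra$ and $\alpha'=\la A'(xj),xj\ra$.
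Then $\la a_1x,x\ra=\frac12(\alpha+\alpha')-a_0$, so
\[
\la Gx,x\ra=2(a-\alpha)+t(\alpha+\alpha')+\tfrac12(s-t)\Sigma .
\]
This is at least $-2\Delta$, because $\alpha+\alpha'\ge q_1+q_2>0$. It is at most
$2a-(2-t)r_1+tr_4+\frac12(s-t)\Sigma$. Since $a=\sum q_i-\Sigma$ and $s+t\le4$, the
last expression is nonincreasing in each $r_i$. So $\|G\|$ is at most its value
at $r^5$, which is $2\Delta+\frac12(t\delta_5+s\Sigma_5)$. This gives the first
inequality.

For the third one it suffices to show that the function
$T=Z(\Xi+(1-c_2)\Omega)-\frac34N^2$ is nonnegative on the box. By continuity we
may assume that the $q_i$ are distinct. By the choice of $c_2$, the function $T$
is affine in each variable separately, so its minimum is attained at a vertex. A
vertex either is one of the $r^j$, where $T\ge0$ by the definition of $Z$, or has
$r_i=r_{i+1}=q_{i+1}$ for some $i$.

At a minimizing vertex of the second kind $\partial_iT\le0\le\partial_{i+1}T$. But
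when $r_i=r_{i+1}$, the difference $\partial_iT-\partial_{i+1}T$ equals
\[
Zt(r_4-r_3),\qquad 3N,\qquad Zt(r_2-r_1)\qquad\text{for }i=1,2,3 .
\]
Since $N>0$, the only possibility is $r=(q_2,q_2,q_4,q_4)$ with $\partial_1T=0$.
Then $(q_1,q_2,q_4,q_4)$ is also a minimizing vertex of the second kind, which we
have just excluded.
\end{proof}

If $K^*\ge\frac1t+\zeta^2$, put $Z'=\zeta^2$ and $c=c_1$. Otherwise put $Z'=Z$ and
$c=\min(c_1,c_2)$. In both cases $Z'\le\zeta^2$ and $\frac1t+Z'\le K^*$. Lemma~4,
\eqref{betabound} and the Cauchy--Schwarz inequality give
\[
\frac{3\beta^2}{4|\xi|^2}\le\bigl((\zeta+\gamma)h+\sqrt{Z'}\,v\bigr)^2
+\frac3{4c}|d|^2 .
\]
By \eqref{K0},
\[
3-2t+2\zeta(\zeta+\gamma)\le3-2t+2(\zeta+\gamma)^2-\tfrac32s\le2K_0-5 .
\]
Put $\vartheta=\frac14+\frac3{4c}$. Then \eqref{bounds} gives
\[
K\le K_0h^2+K^*v^2+(2K^*-5)hv+\vartheta|d|^2 .
\]
Put $J=\frac54(m^2+2hv)+K^*m_0^2$. By \eqref{elem},
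$|d|\le\sqrt{t(m^2+2hv)}+\sqrt s\,m_0$, and so
$|d|^2\le(\frac45t+s/K^*)J$. We now use $h^2+v^2+m^2+m_0^2+v_0^2=1$, $m^2\ge2hv$
and $K^*\ge\frac54$, and obtain
\begin{equation}\label{final}
K^*-K\ge(K^*-K_0)h^2+K^*v_0^2
+\Bigl(1-\vartheta\Bigl(\frac45t+\frac s{K^*}\Bigr)\Bigr)J .
\end{equation}
It remains to check that $\vartheta(\frac45t+s/K^*)<1$.

Suppose that $c=c_1$. Then $1/\vartheta=1+\frac{3s}{12\tau+s}$. Since
$\zeta^2\ge3\tau^2$, \eqref{K0} gives
$K^*\ge\frac{13}4+3\tau^2\ge4\tau+\frac43\ge4\tau+\frac s3$. So
$s/K^*\le\frac{3s}{12\tau+s}$, and the inequality holds.

Suppose that $c\ne c_1$. Then $c=c_2$ and $K^*<\frac1t+\zeta^2$. By \eqref{K0},
$\frac1t+\frac34t>4+\zeta\gamma$. Hence $t<\frac4{15}$ and
\[
\frac1t>3.8+\zeta\gamma,\qquad K^*\ge\max(3.8,\,s)+\zeta^2+\zeta\gamma .
\]
We have $c_2\ge\frac3{4Z}$, and also $c_2\ge1-\frac t4$ because $Z\le3/s$. So
$\vartheta\le\min(\frac14+Z,\frac{59}{56})$. There are three cases.

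1) If $Z\le\frac12$, the product is less than $\frac34\cdot1.22<1$.

2) If $Z>\frac12$ and $s\le3$, then $\zeta^2>\frac12$ and
$\frac45t+s/K^*<0.214+3/4.3<0.92$.

3) If $Z>\frac12$ and $s>3$, then $\gamma^2\ge\frac{3(s-t)^2}{4(s+t)}>1.7$. So
$\zeta\gamma>0.9$ and $\frac45t+s/K^*<0.8/4.7+4/5.4<0.92$.

Since $0.92\cdot\frac{59}{56}<1$, the proof of Theorem~1 is complete.

\medskip
\noindent\textbf{Remark.} Suppose that $\Delta>0$ and $K_0<K^*$, and that a plane
has curvature $K^*$. By \eqref{final} it has $h=m=m_0=v_0=0$. So
$K^*\le\frac1t+\frac34N^2/|\xi|^2$, and the third inequality of Lemma~4 gives
$w=0$. Hence $a=q_j$ and $r=r^j$ for some $j$. Moreover $K_j=K^*$ and
$|\xi|^2=\Xi_j$, that is, $4|a_1|=|\delta_j|$.

\medskip
A totally geodesic subspace is pinching-essential exactly when both extreme values
of the curvature are attained on it. Put
$t_0=\frac13(8-2\sqrt{13})\approx0.263$. This is the root of
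$\frac1t=4-\frac34t$ in $(0,1)$.

\begin{theorem}
Let $B_q$ carry an admissible metric.

{\rm a)} If $t\ge t_0$, the embedding $E_{135}\subset B_q$ is pinching-essential.

{\rm b)} If $t\ge\frac14$, at least one of the embeddings $E_{135}\subset B_q$ and
$E_{235}\subset B_q$ is pinching-essential.

{\rm c)} The embedding $W^7_p\subset M^{13}_p$ is pinching-essential for all
$p\ge1$, with no restriction on $t$.
\end{theorem}

\noindent\emph{Proof of Theorem} 2. If $t\ge t_0$, then
$K_0\ge\frac1t+\zeta^2\ge\frac1t+Z$ by \eqref{K0} and Lemma~4 (for $\Delta=0$
directly). So a) follows from Theorem~1. All the triples named in Theorem~1
contain the index $5$, and this gives c). For b) we need a lower bound for the
curvature at a given point.

\begin{lemma}
Let $t\le\frac4{15}$, $\eta=|a_1|/a_0$ and $\varpi=2|w|/\Sigma$. Then
$\eta\le N/\Sigma$, and every plane at the point given by $A$ satisfies
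\[
K\ge\frac{st}4\cdot\frac{(1-\eta)^2-2\varpi^2}{s+t\eta^2+\varpi^2}.
\]
\end{lemma}

\begin{proof}
We have already seen that $4|a_1|\le N$. By \eqref{xi}, the hyperplanes
$\xi^\perp$ and $\{f=0\}$ make an angle whose squared cosine is
$s/(s+t\eta^2+\varpi^2)$. Normalize a horizontal pair by $h^2+v^2+m^2=1$. Then
$|X\wedge Y|^2\le(s+t\eta^2+\varpi^2)/s$.

Solving $\la\xi,X\ra=\la\xi,Y\ra=0$ for $f$ and $f'$, we get
$|fy-f'x|\le\sqrt t\,\eta m+\varpi h$. By \eqref{elem},
$|uy-u'x|\ge\sqrt{t(1-(h+v)^2)}\ge\sqrt t\,(1-(h+v)^2)$. Therefore
\[
|d|\ge\sqrt t\,(1-\eta)-\sqrt t\,(h+v)^2-\varpi h ,
\]
and $|d|^2\ge t(1-\eta)^2-2t(h+v)^2-2\sqrt t\,\varpi h$. Now \eqref{bounds} gives
\[
R\ge\frac t4(1-\eta)^2-\frac{\sqrt t}2\varpi h
+\Bigl(1-\frac54t\Bigr)h^2-(3-t)hv+\Bigl(\frac1t-\frac t2\Bigr)v^2 .
\]
The last three terms add up to at least
$\bigl(1-\frac54t-\frac{t(3-t)^2}{4-2t^2}\bigr)h^2$. For $t\le\frac4{15}$ this is
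at least $\frac18h^2$. Minimizing over $h$, we get
$R\ge\frac t4\bigl((1-\eta)^2-2\varpi^2\bigr)$.
\end{proof}

Let $t\ge\frac14$. If $K^*=K_0$, then $E_{135}$ is pinching-essential. So let
$K_0<K^*=\frac1t+Z$. We show that both extremes are attained on $E_{235}$.

By a) we have $t<t_0<\frac4{15}$, and by \eqref{K0} we have $\Delta>0$ and
$\zeta\gamma<\frac1t+\frac34t-4\le\frac3{16}$. On the other hand
\[
\zeta\gamma=3\tau\,\frac{s+t\varepsilon}{s+t\varepsilon^2}
\ge3\tau\,\frac{3-|\varepsilon|}{3+\varepsilon^2}.
\]
With $|\varepsilon|\le1$ this gives $\tau<\frac18$. With
$|\varepsilon|\le\tau<\frac18$ it then gives $\tau<\frac1{15}$. So
$N<\frac2{15}\Sigma$ on the box.

Where $N>0$ we have $0<\partial_i\log\Xi\le\frac8{3\Sigma}<\frac2N$. Hence
$N^2/\Xi$ decreases in $r_1,r_2$ and increases in $r_3,r_4$. Its maximum on the
box is at $r^3=(q_1,q_2,q_4,q_5)$. So $K^*=K_3$, and this value is attained on
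$E_{235}$.

Put $\eta_*=N_3/\Sigma_3<\frac2{15}$. The linear function $\eta_*\Sigma-N$ vanishes
at $r^3$. On the box, by \eqref{Omega},
\[
\eta_*\Sigma-N\ge(1-\eta_*)\sum_i|r_i-r_i^3|\ge(1-\eta_*)\,\Omega/\Delta .
\]
Thus $\eta_*-\eta\ge(1-\eta_*)\varpi^2/4\tau$ at every point. Since $s\ge\frac34$,
\[
(1-\eta)^2\ge(1-\eta_*)^2+\frac{(1-\eta_*)^2}{2\tau}\varpi^2
\ge(1-\eta_*)^2+\Bigl(2+\frac1s\Bigr)\varpi^2 .
\]
Lemma~5 now gives
\[
K\ge\frac t4\cdot\frac{(1-\eta_*)^2+\varpi^2/s}{1+t\eta_*^2/s+\varpi^2/s}
\ge\frac t4\cdot\frac{(1-\eta_*)^2}{1+t\eta_*^2/s}
=\frac{st(q_1+q_2)^2}{s\Sigma_3^2+tN_3^2}.
\]
Equality holds for $A=\diag(q_5,q_2,q_4,q_1,q_3)$, $X=(0,e_1)$ and
$Y=(\diag(q_1+q_2,-q_4-q_5),0)$. This plane is tangent to $E_{235}$, and
Theorem~2 is proved.

\medskip
It is natural to expect that Theorem~2b, with all ten subspaces allowed, holds for
every $t$. This is false.

\begin{theorem}
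Let $n\ge47$, $n\equiv5\pmod6$, and $q=(n-2,n,n,n,n+4)$. For every admissible
metric with $s\le1/(2n^2)$, none of the ten embeddings $E_I\subset B_q$ is
pinching-essential.
\end{theorem}

\noindent\emph{Proof of Theorem} 3. The half-sums of disjoint pairs of weights are
$(n-1,n)$, $(n-1,n+2)$, $(n+1,n)$ and $(n+2,n)$. They are coprime, so $B_q$ is a
Bazaikin space.

Suppose first that $I$ contains $1$ and $5$. We show that the maximum is not
attained on $E_I$. We have $K_0<4+\frac1s<\frac1t$. The triple
$(N_j,|\delta_j|,\Sigma_j)$ equals $(4,4,4n+4)$ for $j=1$, $(2,2,4n-2)$ for $j=5$,
and $(6,2,4n+2)$ for $j=2,3,4$. So $K_j=K^*$ only for $j=2,3,4$. By the Remark,
the maximum is attained only where $w=0$, $a=n$ and $4|a_1|=2$. At a point of
$E_I$ with $w=0$ and $a=n$, the matrix $A'$ is the direct sum of a block with the
spectrum $(n-2,n+4)$ and of the scalar block $n$. There $4|a_1|=6$.

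Suppose now that $I$ does not contain both $1$ and $5$. We show that the minimum
is not attained on $E_I$. The eigenvalues of $A_3$ lie in an interval of length
$4$, so $|w|\le2$ on $E_I$. Since $\Sigma\ge4n-2$ and $N\le12$, we have
$\eta<0.07$ and $\varpi^2<1.05/n^2$. Lemma~5 gives
\[
K\ge\frac{st}4\cdot\frac{0.86\,n^2}{1.56}>\frac{st\,n^2}8\qquad\text{on }E_I .
\]
On the other hand, let $A$ be equal to $n$ on $e_2,e_3,e_4$, and to
$\left(\begin{smallmatrix}n+1&3\\3&n+1\end{smallmatrix}\right)$ on $e_1,e_5$. The
real vectors
\[
X=(\diag(0,-3/n),\,e_1),\qquad Y=(\diag(2n,-2n-1),\,0)
\]
are horizontal. For them $\beta=0$, $R=n^2$ and $v_0^2=9/st$. So $B_q$ has a plane
of curvature at most $st\,n^2/9$. Theorem~3 is proved.

\medskip
Theorem~3 concerns only the subspaces $E_I$ and their images under isometries. We
have not decided the following.

\begin{question}
What is the least bound on $t$ above which one of the $E_I$ is always
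pinching-essential? Can the spaces of Theorem~3 contain some other proper totally
geodesic submanifold which is pinching-essential?
\end{question}

We also do not settle the part of Taimanov's question which asks whether every
positively curved Eschenburg space occurs in a positively curved Bazaikin space.
For the subspaces $E_I$ there are counterexamples in \cite{K}.

\medskip
\noindent\textbf{Final remarks.}

1) Every admissible metric on a Bazaikin space other than the Berger space has
pinching strictly less than P\"uttmann's constant $1/37$.

Indeed, $\Delta>0$, so the maximum exceeds $4-\frac34t$ by \eqref{K0}. A real
plane with $f=f'=0$ satisfies the hypothesis of Lemma~3, because the mean value of
$A$ is a scalar matrix. So its curvature in $P$ is a value of the curvature of
$B_q$. The plane spanned by $(0,e_1)$ and $(\sigma_1,0)$ gives the value $t/4$.
The planes spanned by
\[
\bigl(\sqrt{t(1-\alpha)}\,\sigma_3,\ \sqrt\alpha\,e_2\bigr)\quad\text{and}\quad
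\bigl(\sqrt{t(1-\alpha)}\,\sigma_1,\ \sqrt\alpha\,e_1\bigr),\qquad0\le\alpha\le1,
\]
give $S(\alpha,1-\alpha)$, whose minimum is $4(1-t)^3/(4+16t-11t^2)$. For
$t=\frac12$ this is Heintze's minimum. Divided by $4-\frac34t$, the first value is
at most $1/37$ for $t\le\frac25$, and the second is at most $1/37$ for
$t\ge\frac25$.

2) Taimanov also asked whether his embedding continues to a tower of totally
geodesic embeddings of positively curved $\R P^{2k+1}$-bundles $\Gamma_k$ over
$\C P^{2k}$, with $\Gamma_2=B^{13}$. A negative answer follows directly from
Wilking's later connectedness theorem \cite{W}. It states that the inclusion of a
closed totally geodesic submanifold of codimension $l$ into a closed positively
curved $n$-manifold is $(n-2l+1)$-connected. The inclusion
$B^{13}\subset\Gamma_3$ would thus be $8$-connected. But
$H^6(B^{13};\mathbb Q)=0$, whereas
$H^6(\Gamma_3;\mathbb Q)=H^6(\C P^6;\mathbb Q)\ne0$.

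\end{document}
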